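\documentclass[12pt,reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\sRHom}{R\mathcal{H}om}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\amp}{\operatorname{amp}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
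\newcommand{\bV}{\mathbb{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\oZ}{\overline{Z}}

\begin{document}

\title{Geometric helices and tilting on arbitrary surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that any two geometric helices on a smooth projective surface are related by a shift and a sequence of tilts, once helices are allowed to be generated by tilting objects instead of exceptional collections. This extends a theorem of Bousseau and Nordskova--Van den Bergh from complex del Pezzo surfaces to all surfaces carrying such helices, namely weak del Pezzo surfaces, in any characteristic. The larger class of helices is needed already on $\bF_2$. It follows that mutations connect all modules giving non-commutative crepant resolutions of the completed anticanonical cone over a complex del Pezzo surface with Du Val singularities. The proof folds the tilting graph of a del Pezzo surface by the affine Weyl group of the $(-2)$-curves.
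\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation and main result}
Fix a smooth projective surface $Z$ over an algebraically closed field $\Bbbk$. We write $D(Z)=D^b\mathrm{Coh}(Z)$, $K(Z)=K_0(D(Z))$, and $E(p)=E\otimes\omega_Z^{-p}$. Bridgeland and Stern \cite{BS} call a sequence $(E_i)_{i\in\bZ}$ in $D(Z)$ a \emph{geometric helix} if any $n=\operatorname{rk}K(Z)$ consecutive terms form a full exceptional collection, $E_{i+n}=E_i(1)$, and $\Hom^k(E_i,E_j)=0$ for $i<j$ and $k\neq0$. Such a helix describes the derived category of the total space of $\omega_Z$ by a quiver algebra, and one wants to know how the different descriptions are related. For del Pezzo surfaces the answer was found by Bousseau and, independently, by Nordskova and Van den Bergh.

\begin{theorem}[{\cite[Theorem 1.1]{Bou}, \cite[Theorem 11.2]{NvdB}}]\label{thm_known}
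On a complex del Pezzo surface, one can pass from any geometric helix to any other by tilts, shifts, rotations, orthogonal reorderings, and tensor products with line bundles.
\end{theorem}

Geometric helices also exist on many \emph{weak} del Pezzo surfaces, for which $-K_Z$ is only nef and big \cite{HP,EXZ}. There the statement is false. On $\bF_2$ it remains false even if all autoequivalences are added to the list of operations (Proposition \ref{prop_F2}). The reason is that a tilt can produce an indecomposable object which is not exceptional. We therefore enlarge the class of helices.

\begin{definition}\label{def_helix}
Let $T\in D(Z)$ generate $D(Z)$ as a thick subcategory, and assume that
\begin{equation}\label{eq_thread}
\Hom^k(T,T(p))=0\qquad\text{for all }k\neq0\text{ and }p\geq0.
\end{equation}
The set $\bH$ of isomorphism classes of indecomposable summands of the objects $T(p)$, $p\in\bZ$, is a \emph{generalized geometric helix}, and $T$ is a \emph{thread} of $\bH$. The \emph{orbit} of $E\in\bH$ is $\{E(p)\}_{p\in\bZ}$.

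Two generalized geometric helices are related by a \emph{tilt} if they have the form $\bV\sqcup\{E(p)\}_p$ and $\bV\sqcup\{E'(p)\}_p$, and there is an exact triangle $E'\to V\to E$ with $V\in\add\bV$.
\end{definition}

The set of terms of a geometric helix is a generalized geometric helix, and it remembers the sequence up to rotation and orthogonal reordering. On a del Pezzo surface, Definition \ref{def_helix} gives exactly the helices and the tilts of \cite{BS}; see Remark \ref{rem_compare}. Our main result, Theorem \ref{thm_main} below, needs no hypothesis on the surface.

\begin{theorem}\label{thm_main_intro}
Let $Z$ be a smooth projective surface over an algebraically closed field. Any two generalized geometric helices on $Z$ are related by a shift and a sequence of tilts.
\end{theorem}

The statement has content exactly when $Z$ is weak del Pezzo, by Lemma \ref{lem_weak} and Tomonaga's existence theorem \cite[Theorem 0.4]{To}. The objects of a helix may be arbitrary complexes. In particular, the effect on a helix of tensoring by a line bundle, or of a spherical twist along a $(-2)$-curve, can be obtained by tilts. The shift cannot be omitted.

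The theorem applies to non-commutative crepant resolutions (NCCRs) \cite{VdB2}. A reflexive module $M$ over a normal Gorenstein domain $R$ is an \emph{NCCR module} if $\End_R(M)$ is Cohen--Macaulay over $R$ and has finite global dimension. If $M=N\oplus M_0$, the Iyama--Wemyss mutation \cite{IW} of $M$ at $M_0$ replaces $M_0$ by the kernel of a minimal right $\add N$-approximation of $M_0$.

\begin{cor}\label{cor_intro}
Let $\oZ$ be a complex del Pezzo surface with Du Val singularities, and let $\widehat R$ be the completion of $\bigoplus_{p\geq0}H^0(\oZ,\omega_{\oZ}^{-p})$ at the vertex. Any two basic NCCR modules over $\widehat R$ are related by a sequence of mutations at indecomposable summands.
\end{cor}

For smooth $\oZ$, the corresponding statement about the algebras $\End(M)$ is proved in \cite{Bou,NvdB}. For singular $\oZ$, the singularity $\widehat R$ is neither isolated nor compound Du Val. We also parametrize the modules in question, in Theorem \ref{thm_classification}.

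\subsection{Structure of the proof}
Let $Z$ be a weak del Pezzo surface with anticanonical model $\oZ$. After a shift and spherical twists along $(-2)$-curves, every generalized geometric helix consists of vector bundles coming from reflexive sheaves on $\oZ$. We call these \emph{McKay helices}. This reduction is local on $\oZ$, and the necessary local statement is proved in \S\ref{sec_local}.

Next we restrict a McKay helix $\bH$ to an anticanonical curve. It splits into blocks $E_1,\dots,E_m$, where $E_k$ restricts to the indecomposable self-extension of length $k$ of a fixed stable bundle. The differences $[E_k]-[E_{k-1}]$ are the classes of a geometric helix $\nu(\bH)$ on a complex del Pezzo surface. The graph $\sH$ of these numerical helices is studied in \S\ref{sec_numerical}. We deduce from Theorem \ref{thm_known}, which we use and do not reprove, that $\sH$ is connected.

In \S\ref{sec_helices} we construct two kinds of tilts. Tilting at the last object of a block gives another McKay helix and moves $\nu(\bH)$ along an edge of $\sH$. Tilting at any other object is a spherical twist. In \S\ref{sec_final} we show that $\nu$ identifies McKay helices with the orbits in $\sH$ of the affine Weyl group $W$ of the $(-2)$-curves. Lifting paths from $\sH$ then connects all McKay helices. It also shows that every simple reflection of $W$ occurs in some block, so that all the twists used in the first step are realized by tilts.

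\subsection{Related works}

\subsubsection{Weak del Pezzo surfaces}
Threads which are vector bundles are known as $2$-tilting bundles. Their existence was studied by Chan \cite{Ch} and settled by Tomonaga \cite{To}, who deduced that the cones of Corollary \ref{cor_intro} have NCCRs. His construction uses the universal extensions of Hille--Perling \cite{HP2}, and passing from $\bH$ to $\nu(\bH)$ undoes these extensions in $K(Z)$. The method of restricting rigid bundles to an anticanonical curve comes from \cite{KO,Ku}. Exceptional collections on $\bF_2$ were classified by Ishii--Okawa--Uehara \cite{IOU}, up to braid mutations, which do not preserve geometric helices.

\subsubsection{Mutations of NCCRs}
For compound Du Val singularities, connectedness under mutation and its relation with affine hyperplane arrangements are due to Iyama--Wemyss \cite{IW2}. For toric $\oZ$, Nakajima \cite{Na} connected the NCCR modules which are sums of modules of rank one. Proposition \ref{prop_nccr} extends the correspondence between helices and NCCRs found in \cite{NvdB}. The removal of line bundles in Proposition \ref{prop_connected} is close in spirit to Mizuno's computation of cluster modular groups \cite{Mi}.

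\subsubsection{Kleinian singularities}
Simplifying a complex by spherical twists goes back to Ishii--Uehara \cite{IU} in type $A$. Shrinking its amplitude by simple tilts is the strategy of \cite{AM,BDL,HW} in finite type. Lemma \ref{lem_separation} is closely related to Shimpi's classification of torsion classes over affine preprojective algebras \cite{Sh}, which suggested the induction over partial resolutions in Proposition \ref{prop_amplitude}. We give direct proofs of what we need.

\section{Spherical twists and amplitudes}\label{sec_local}

This section is about a neighbourhood of a single configuration of $(-2)$-curves. Its goal is Proposition \ref{prop_amplitude}, which shortens a complex by spherical twists.

\subsection{Configurations and twists}\label{sec_config}
A \emph{configuration} $J$ is either a connected set $\{\Gamma_j\}_{j\in J}$ of $(-2)$-curves of type $ADE$ on $Z$, or a closed point of $Z$, viewed as a configuration with no curves. Let $|J|$ be its support, and let $f_J:Z\to Z_J$ contract $|J|$ to a point $q$.

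We recall the following from \cite[\S3]{VdB1}. After base change to the completed local ring at $q$, there is a tilting bundle $\cP_J$ whose summands correspond to the indecomposable reflexive modules. Put $\Pi=\End(\cP_J)$. The functor $\RHom(\cP_J,-)$ sends objects of $D(Z)$ to perfect complexes of $\Pi$-modules, and quotients of $\cO$ to modules. The category $\cA$ of finite length $\Pi$-modules is the heart of a bounded t-structure on the objects of $D(Z)$ supported on $|J|$. Let $\Sigma_J$ be its set of simple objects. If $J$ is a point $y$, then $\Pi=\widehat\cO_{Z,y}$ and $\Sigma_J=\{\cO_y\}$. Otherwise $\Sigma_J$ consists of the spherical objects
\[
S_0=\cO_\Delta,\qquad S_j=\cO_{\Gamma_j}(-1)[1]\quad(j\in J),
\]
where $\Delta$ is the fundamental cycle, and $\cO_{\Gamma}(m)$ always denotes the line bundle of degree $m$ on $\Gamma$. In this case $K(\cA)$ is an affine root lattice for the Euler form
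\begin{equation}\label{eq_form}
(M,N)=\dim\Hom(M,N)-\dim\Ext^1(M,N)+\dim\Hom(N,M),
\end{equation}
and its radical is generated by $\delta=[\cO_y]$, $y\in|J|$.

For a spherical object $S$, let $\tau_SF=\operatorname{cone}(\RHom(S,F)\otimes S\to F)$. Let $B_J$ be the group of autoequivalences generated by the $\tau_S$ with $S\in\Sigma_J$; it is trivial by convention if $J$ is a point. Its elements are linear over $Z_J$ and are the identity away from $|J|$. For $S\in\Sigma_J$, the functor $\tau_S$ sends $S$ to $S[-1]$, and sends the other simple objects to their universal extensions with $S$. Hence
\begin{equation}\label{eq_tilt}
\tau_S\cA=\langle S^\perp,S[-1]\rangle,\qquad \tau_S^{-1}\cA=\langle S[1],{}^\perp S\rangle,
\end{equation}
where $\perp$ denotes the $\Hom$-orthogonal in $\cA$ and the brackets denote extension closure. Until \S\ref{sec_amplitude}, we assume that $J$ is not a point.

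\begin{lemma}\label{lem_group}
The group $B_J$ contains $B_{J'}$ for every configuration $J'\subset J$, and contains the tensor product with $\cO_Z(\Gamma_j)$ for every $j\in J$.
\end{lemma}

\begin{proof}
Let $M\in\cA$ be spherical and not simple. As $(M,M)=2$, we have $(M,S)>0$ for some $S\in\Sigma_J$. One of $\Hom(S,M)$ and $\Hom(M,S)$ vanishes, because $\End(M)=\Bbbk$. By \eqref{eq_tilt}, one of $\tau_S^{\pm1}M$ lies in $\cA$, and it has class $[M]-(M,S)[S]$. By induction on the length, $M$ lies in the $B_J$-orbit of a simple object, and so $\tau_M\in B_J$. This applies to the elements of $\Sigma_{J'}$ and to $\cO_\Gamma$, where $\Gamma=\Gamma_j$.

The functor $\tau_{\cO_\Gamma(-1)}\tau_{\cO_\Gamma}$ sends $\cO_\Gamma$ and $\cO_\Gamma(1)$ to $\cO_\Gamma(-2)$ and $\cO_\Gamma(-1)$. Taking cones, it sends skyscraper sheaves to skyscraper sheaves. Being the identity away from $\Gamma$, it is the tensor product with $\cO_Z(\Gamma)$, by \cite[Corollary 5.23]{Huy}; compare \cite{IU}.
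\end{proof}

\subsection{Separating two modules}
Let $\Theta$ be the space of linear forms $K(\cA)\to\bR$ vanishing on $\delta$. Using \eqref{eq_form}, we identify it with the Euclidean space $K(\cA)_\bR/\bR\delta$ of the finite root system. A non-zero module $M\in\cA$ is \emph{$\theta$-stable} if $\theta(M)=0$ and $\theta<0$ on its proper non-zero submodules. The next lemma is a case of results of Sekiya--Yamaura \cite{SY}.

\begin{lemma}\label{lem_family}
For every non-zero $\theta\in\Theta$, there are $\beta\in B_J$ and $j\in J$ such that $\beta\cO_y$ is a $\theta$-stable module for all but finitely many $y\in\Gamma_j$.
\end{lemma}

\begin{proof}
We use induction on the number of positive finite roots on which $\theta<0$. If there are none, choose $j\in J$ with $\theta(S_j)>0$, and let $y$ lie on $\Gamma_j$ and on no other curve of $J$. The module $\cO_y$ has socle $S_0$, which occurs once as a composition factor, and has top $S_j$. So $\theta>0$ on its proper non-zero quotients, and we take $\beta=1$.

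Otherwise $\theta(S)<0$ for some $S=S_i$ with $i\in J$. Let $\theta'$ be the reflection of $\theta$ in $[S]$, and let $M$ be $\theta'$-stable. It suffices to show that $M'=\tau_S^{-1}M$ is $\theta$-stable. Since $\theta'(S)>0$, we have $\Hom(S,M)=0$. Thus $M'\in\cA$, and $\Hom(M',S)=\Hom(M,S[-1])=0$. Let $0\neq N\subsetneq M'$, and choose $N_0\subset N$ with $N/N_0\in\add S$ and $\Hom(N_0,S)=0$. If $N_0=0$, then $\theta(N)<0$. If not, $\tau_S$ sends $0\to N_0\to M'\to M'/N_0\to0$ to an exact sequence in $\cA$ by \eqref{eq_tilt}, and $\theta(N)\leq\theta(N_0)=\theta'(\tau_SN_0)<0$.
\end{proof}

\begin{lemma}\label{lem_separation}
Let $X$ be a finitely generated $\Pi$-module and $Y$ an artinian $\Pi$-module. Assume that $\Hom(X,Y)=0$ and that one of $X,Y$ has finite length. Then one of the following holds for some $\beta\in B_J$, where $M$ stands for an object of $\cA$.
\begin{itemize}
\item[(i)] Each element of $\beta\Sigma_J$ has the form $M$ with $\Hom(X,M)=0$, or $M[-1]$ with $\Hom(M,Y)=0$.
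\item[(ii)] Each element of $\beta\Sigma_J$ has the form $M$ with $\Hom(M,Y)=0$, or $M[1]$ with $\Hom(X,M)=0$.
\item[(iii)] For some $j\in J$ and all but finitely many $y\in\Gamma_j$, we have $\beta\cO_y\in\cA$ and $\Hom(X,\beta\cO_y)=0=\Hom(\beta\cO_y,Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\cT\subset\cA$ be the torsion class generated by the finite length quotients of $X$, and $\cF\subset\cA$ the torsion-free class generated by the finite length submodules of $Y$. Then $\Hom(\cT,Y)$, $\Hom(X,\cF)$ and $\Hom(\cT,\cF)$ vanish.

\emph{Step 1: two linear forms.} We construct torsion classes $0=\cT_0\subsetneq\cT_1\subsetneq\cdots$ inside $\cT$, and $\beta_k\in B_J$ with $\beta_0=1$ and $\beta_k\cA=\langle\cT_k^\perp,\cT_k[-1]\rangle$. If $\cT_k\neq\cT$, choose $0\neq M\in\cT\cap\cT_k^\perp$ and a simple quotient $N_k=\beta_kS$ of $M$ in the heart $\beta_k\cA$. Then $N_k\in\cT_k^\perp$, and the cokernel of $M\to N_k$ in $\cA$ lies in $\cT_k$. Hence $N_k\in\cT$. By \eqref{eq_tilt}, we can take $\beta_{k+1}=\beta_k\tau_S$, with $\cT_{k+1}$ generated by $\cT_k$ and $N_k$.

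If $\cT_k=\cT$ for some $k$, then (i) holds. Otherwise, define $\theta_k:K(\cA)\to\bZ$ by $\theta_k(\beta_kS)=-1$ for all $S\in\Sigma_J$. It is negative on the non-zero objects of $\cT_k^\perp\supset\cF$ and positive on those of $\cT_k$. So the $\theta_k$ are distinct, hence unbounded, while $\theta_k(\delta)$ is constant. A limit point of $\theta_k/\|\theta_k\|$ is a non-zero element $\theta^+\in\Theta$ with $\theta^+\leq0$ on $\cF$. Dually, either (ii) holds, or there is a non-zero $\theta^-\in\Theta$ with $\theta^-\geq0$ on $\cT$. We assume that $\theta^+$ and $\theta^-$ both exist, and prove (iii).

\emph{Step 2: we have $(\theta^+,\theta^-)>0$.} Let $\alpha$ be a positive real affine root with $\theta^+(\alpha)>0$. Then $\theta_0(\alpha)<0<\theta_k(\alpha)$ for some $k$. The only roots that change sign between $\theta_l$ and $\theta_{l+1}$ are $\pm[N_l]$. So $\alpha=[N_l]$ for some $l$, and $\theta^-(\alpha)\geq0$. It follows that $\theta^+(\alpha)\theta^-(\alpha)\geq0$ for every finite root $\alpha$, and therefore $\theta^+$ and $\theta^-$ lie in a common closed Weyl chamber. The claim follows, since the inverse Cartan matrix of a connected Dynkin diagram has positive entries.

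\emph{Step 3: a separating form.} We find $0\neq\theta\in\Theta$ which is $\geq0$ on the finite length quotients of $X$ and $\leq0$ on the finite length submodules of $Y$. We treat the case where $X$ has finite length; the other case is dual. Consider the polyhedral cone in $\Theta$ of forms which are $\geq0$ on all quotients of $X$, and let $\theta$ be its point nearest to $\theta^+$. Then
\[
\theta=\theta^++\sum_ic_i[A_i],
\]
where $c_i>0$ and the $A_i$ are quotients of $X$ with $\theta(A_i)=0$. We have $(\theta,\theta^-)\geq(\theta^+,\theta^-)>0$, so $\theta\neq0$.

Suppose that $Y$ has a finite length submodule $B$ with $\theta(B)>0$, and take $B$ minimal. Then $\theta>0$ on the non-zero quotients of $B$, whereas $\theta\leq0$ on the submodules of $A_i$. Hence $\Hom(B,A_i)=0$. Also $\Hom(A_i,B)\subset\Hom(X,Y)=0$. By \eqref{eq_form} we get $(A_i,B)\leq0$, and so $\theta(B)\leq\theta^+(B)\leq0$, a contradiction.

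\emph{Step 4.} Take $\beta$ and $j$ from Lemma \ref{lem_family}. Suppose that $X$ has non-zero maps to $t$ of the pairwise non-isomorphic $\theta$-stable modules $\beta\cO_y$. The image of $X$ in their direct sum has $\theta\geq0$, so by stability it is the whole sum. Thus $t$ is at most the length of the top of $X$. Dually, the number of these modules having a non-zero map to $Y$ is at most the length of the socle of $Y$.
\end{proof}

\subsection{Reducing the amplitude}\label{sec_amplitude}
For $T,M\in D(Z)$, put $\amp(T,M)=\{l\mid\Hom(T,M[-l])\neq0\}$. Let $\amp_J(T)$ be the smallest interval containing $\amp(T,S)$ for all $S\in\Sigma_J$. It is the range of degrees of the minimal complex of projective $\Pi$-modules representing $T$.

Let $\amp^\circ_J(T)$ be the smallest interval containing the degrees of the non-zero cohomology of $T\otimes^L\kappa(\eta)$, for all scheme points $\eta\notin|J|$ whose closure meets $|J|$. By semicontinuity, $\amp^\circ_J(T)\subset\amp_J(T)$.

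\begin{prop}\label{prop_amplitude}
Let $J$ be a configuration, and let $T\in D(Z)$ be non-zero at the generic point. Assume that, for all $i>0$, the sheaf $R^if_{J*}\sRHom(T,T)$ has no non-zero subsheaf supported at $q$. Then $\amp_J(\beta T)=\amp^\circ_J(T)$ for some $\beta\in B_J$.
\end{prop}

\begin{proof}
We use induction on the number of curves of $J$. The group $B_J$ preserves the hypotheses and the interval $[a_0,b_0]=\amp_J^\circ(T)$. Choose $T$ in its $B_J$-orbit so that $[a,b]=\amp_J(T)$ is as short as possible, and suppose that $[a,b]\neq[a_0,b_0]$. Then $a<b$.

\emph{Step 1: the generic point of one curve.} Let $P$ be the minimal complex representing $T$. Put $X=H^b(P)$ and $X'=H^{-a}(\Hom_\Pi(P,\Pi))$, and let $Y$ be the Matlis dual of $X'$. These modules are non-zero. The module $X$ has finite length if $b>b_0$, and $X'$ has finite length if $a<a_0$. So $\Hom^{b-a}(P,P)=X\otimes_\Pi X'$ has finite length, and it vanishes by hypothesis. If $J$ is a point, this contradicts Nakayama's lemma. Otherwise it gives $\Hom(X,Y)=0$, and Lemma \ref{lem_separation} applies.

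For $M\in\cA$, we have $\amp(T,M)\subset[a,b]$ and
\[
\Hom(T,M[-b])=\Hom(X,M),\qquad\Hom(T,M[-a])=\Hom(M,Y)^*.
\]
In cases (i) and (ii) of the lemma, $\amp_J(\beta^{-1}T)$ is therefore contained in $[a,b-1]$ and $[a+1,b]$ respectively, against minimality. So (iii) holds. We keep the integers $a,b$ and replace $T$ by $\beta^{-1}T$. At the generic point of $\Gamma_j$, the object $T$ is now a complex of free modules in degrees $[a+1,b-1]$.

\emph{Step 2: the special points.} Put $a'=\min(a+1,a_0)$ and $b'=\max(b-1,b_0)$. Then $a'=a+1$ or $b'=b-1$. Write $f_J=h\circ g$, where $g$ contracts the curves of $J$ other than $\Gamma_j$, and put $\mathcal{E}^i=R^ig_*\sRHom(T,T)$. In the exact sequence
\[
0\to R^1h_*\mathcal{E}^{i-1}\to R^if_{J*}\sRHom(T,T)\to h_*\mathcal{E}^i\to0,
\]
the first term is supported at $q$. Hence, for $i>0$, the sheaf $\mathcal{E}^i$ has no non-zero subsheaf supported at a closed point of $g(\Gamma_j)$. The fibre of $g$ over such a point is a configuration $J'$ with fewer curves than $J$, and $\amp^\circ_{J'}(T)\subset[a',b']$ by Step 1. Only finitely many of these fibres contain curves. By induction and Lemma \ref{lem_group}, we may assume that $\amp_{J'}(T)\subset[a',b']$ for all of them.

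\emph{Step 3: twisting by a line bundle.} Let $N$ be $\cO_\Delta$ or $\cO_{\Gamma_j}(-1)$, and put $\cG^m=R^mg_*\sRHom(T,N)$. These sheaves are supported on the curve $g(\Gamma_j)$, and have the following properties.
\begin{itemize}
\item[(a)] $\cG^m=0$ unless $-b'\leq m\leq-a'$, and $\cG^m$ has finite support unless $-b+1\leq m\leq-a-1$.
\item[(b)] If $N=\cO_{\Gamma_j}(-1)$, then $\cG^{-b'}$ has no non-zero subsheaf with finite support.
\end{itemize}
Indeed, near a fibre $J'$ the sheaf $N$ is a quotient of $\cO$, so it corresponds to a module, while $T$ corresponds to a complex of projectives in degrees $[a',b']$. With Step 1, this gives (a). The completed stalk of $\cG^{-b'}$ embeds in a sum of copies of this module. If $N=\cO_{\Gamma_j}(-1)$, the module has no simple submodule, as $\Hom(S,N)=0$ for $S\in\Sigma_{J'}$. This gives (b).

Choose a divisor $D$ supported on $|J|$ with $D\cdot\Gamma_j>0$ and $D\cdot\Gamma_i=0$ for $i\neq j$. Then $\cO_Z(D)=g^*L$ for a line bundle $L$ which is ample on $g(\Gamma_j)$. By Lemma \ref{lem_group}, the objects $T_t=T\otimes\cO_Z(tD)$ lie in the $B_J$-orbit of $T$. For $i\neq0,j$ we have $\amp(T_t,S_i)=\amp(T,S_i)\subset[a',b']$. For the two other simple objects we use the exact sequence
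\[
0\to H^1(\cG^{m-1}\otimes L^{-t})\to\Hom^m(T_t,N)\to H^0(\cG^m\otimes L^{-t})\to0.
\]

If $b'=b-1$, take $t\gg0$. By (a), the middle term vanishes unless $-b+1\leq m\leq-a$. By (b), it also vanishes for $m=-b+1$ when $N=\cO_{\Gamma_j}(-1)$. Thus $\amp(T_t,S_0)\subset[a,b-1]$ and $\amp(T_t,S_j)\subset[a+1,b-1]$, so that $\amp_J(T_t)\subset[a,b-1]$.

If $b'=b$, then $a'=a+1$, and we take $t\ll0$, so that the first term vanishes. By (a), the middle term vanishes unless $-b\leq m\leq-a-1$. By (a) and (b), $\cG^{-b}=0$ when $N=\cO_{\Gamma_j}(-1)$. Thus $\amp(T_t,S_0)\subset[a+1,b]$ and $\amp(T_t,S_j)\subset[a+2,b]$, so that $\amp_J(T_t)\subset[a+1,b]$.

Both cases contradict the minimality of $b-a$.
\end{proof}

\section{Numerical helices}\label{sec_numerical}

Here we extract from the theory of del Pezzo surfaces the two facts that we need: a numerical helix has at most one neighbour at each orbit, and the resulting graph is connected.

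\subsection{The graph of numerical helices}
For $x\in K(Z)$, let $r(x)$ be the rank, $\deg x=-K_Z\cdot c_1(x)$ the degree, and $\mu(x)=\deg x/r(x)$ the slope. Put $d=K_Z^2$ and $\langle x,y\rangle=r(x)\deg y-r(y)\deg x$. On any surface, Riemann--Roch gives
\begin{equation}\label{eq_RR}
\chi(x,y(p))=\chi(x,y)+p\langle x,y\rangle+\tfrac{p(p+1)}{2}\,d\,r(x)r(y),\qquad\chi(x,y)-\chi(y,x)=\langle x,y\rangle.
\end{equation}
In the rest of this section $Z$ is weak del Pezzo. A basis $(e_1,\dots,e_n)$ of $K(Z)$ is \emph{exceptional} if $\chi(e_i,e_i)=1$ and $\chi(e_j,e_i)=0$ for $i<j$. In that case $\chi(e_i,e_j)=\langle e_i,e_j\rangle$ for $i<j$. \emph{Moving $e_i$ past $e_{i+1}$} means replacing $(e_i,e_{i+1})$ by $(e_{i+1},\pm(e_i-\chi(e_i,e_{i+1})e_{i+1}))$, which gives another exceptional basis.

\begin{definition}
A \emph{numerical helix} is a set $\bh=\{e_i(p)\mid1\leq i\leq n,\ p\in\bZ\}$, where $(e_1,\dots,e_n)$ is an exceptional basis of classes of positive rank with $\mu(e_1)\leq\dots\leq\mu(e_n)\leq\mu(e_1)+d$. Two numerical helices are \emph{adjacent} if they have exactly $n-1$ orbits in common. We write $\sH$ for the resulting graph.
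\end{definition}

By Serre duality and \eqref{eq_RR}, the elements of $\bh$ with slope in a half-open interval of length $d$ form an exceptional basis, in any order of non-decreasing slope.

There is a complex del Pezzo surface $Z'$ with an isometry $\Pic(Z)\simeq\Pic(Z')$ preserving the canonical class; for $Z=\bF_2$ it is $\bP^1\times\bP^1$. We identify $K(Z)$ with $K(Z')$ using $(r,c_1,\chi)$. Since $n\leq12$, any two exceptional bases are related by mutations and sign changes \cite[Theorem 1.2(ii)]{Kr}. So every exceptional basis comes from a full exceptional collection on $Z'$. If the ranks are positive, its objects can be taken to be bundles, and these are determined by their classes. They generate a geometric helix exactly when the above slope inequalities hold; see \cite[\S4.1 and Proposition 4.7]{Bou}. Hence the vertices of $\sH$ are the geometric helices of bundles on $Z'$, up to rotation and orthogonal reordering. A tilt in the sense of \cite{BS} replaces a single orbit, and so is an edge of $\sH$.

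\begin{lemma}\label{lem_neighbour}
Let $\bh\in\sH$ and $e\in\bh$. At most one numerical helix other than $\bh$ contains $\bh\setminus\{e(p)\}_p$.
\end{lemma}

\begin{proof}
Realize the classes of $\bh$ with slope in $(\mu(e)-d,\mu(e)]$ by an exceptional collection of bundles $(E_1,\dots,E_n)$ on $Z'$, ordered by slope, with $[E_n]=e$. Put $\mu_i=\mu(E_i)$ and $\mu_0=\mu_n-d$. Let $G_n=E_n$, and define the left mutations $G_i$ by the triangles
\[
\RHom(E_i,G_{i+1})\otimes E_i\to G_{i+1}\to G_i.
\]
Then $G_1=E_n(-1)[2]$. Let $C'\subset Z'$ be a smooth anticanonical curve. As $G_i$ is exceptional, $\End(G_i|_{C'})=\bC$, so $G_i|_{C'}$ is a shift of a stable sheaf. Let $\phi_i\in\bR$ be its phase. We normalize phases so that a bundle of slope $t$ has phase $\phi(t)\in(0,1)$, strictly increasing in $t$, and the shift adds $1$.

The map $G_{i+1}|_{C'}\to G_i|_{C'}$ is non-zero. Otherwise $G_{i+1}|_{C'}$ would be a summand of $\RHom(E_i,G_{i+1})\otimes E_i|_{C'}$. Then $E_i$ and $G_{i+1}$ would have the same slope, which on a del Pezzo surface forces $\RHom(E_i,G_{i+1})=0$ \cite[Lemma 4.3]{Bou}, a contradiction. Therefore
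\[
\phi(\mu_n)=\phi_n\leq\dots\leq\phi_1=\phi(\mu_0)+2.
\]

Consider another numerical helix containing $\bh\setminus\{e(p)\}_p$, and let $e'$ be its new class with slope $t\in(\mu_0,\mu_n]$. Whenever $\mu_{i-1}\leq t\leq\mu_i$, both $e'$ and $[G_i]$ complete $([E_1],\dots,[E_{n-1}])$ to an exceptional basis in position $i$, so $e'=\pm[G_i]$. Thus $t$ determines $e'$, and $t<\mu_n$ because $e'\neq e$. The integer $\phi_i-\phi(t)$ lies strictly between $0$ and $2$, so it equals $1$. For two such slopes $t<t'$, the positions would satisfy $i\leq i'$, and we would get $\phi(t)+1=\phi_i\geq\phi_{i'}=\phi(t')+1$, which is false.
\end{proof}

\subsection{Connectedness}
Let $\widehat W$ be the group generated by the reflections of $K(Z')$ in the classes $\alpha$ with $r(\alpha)=\deg\alpha=0$ and $\chi(\alpha,\alpha)=2$. Besides Theorem \ref{thm_known}, we use two results of Bousseau. First, $\widehat W$ preserves every component of $\sH$ \cite[Theorem 5.16]{Bou}. Second, unless $Z'$ is the blow-up of $\bP^2$ in one or two points, $\widehat W$ is the group of all isometries of $K(Z')$ preserving rank and degree \cite[Proposition 3.15]{Bou}.

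\begin{prop}\label{prop_connected}
The graph $\sH$ is connected.
\end{prop}

\begin{proof}
By Theorem \ref{thm_known}, the abelian group $\Pic(Z')$ acts transitively on the components of $\sH$. Their common stabilizer $P$ contains $K=K_{Z'}$, and we must show that $P=\Pic(Z')$. We denote line bundles by their first Chern classes. On a blow-up of $\bP^2$, we write $\ell$ for the class of a line and $\epsilon_i$ for the exceptional classes.

On the blow-up in one point, the helix generated by $(0,\ell-\epsilon_1,\ell,2\ell-\epsilon_1)$ is adjacent to its tensor product with $2\ell-\epsilon_1$. This class and $K$ generate $\Pic(Z')$.

On the blow-up in two points, take the helix generated by $(0,\epsilon_1,\ell-\epsilon_2,\ell,2\ell-\epsilon_2)$. Exchanging $\epsilon_1$ and $\epsilon_2$, and then tensoring with $\ell-\epsilon_2$, gives $(\ell-\epsilon_2,\ell,2\ell-\epsilon_1-\epsilon_2,2\ell-\epsilon_2,-K)$, which generates an adjacent helix. So $P$ contains $\ell-\epsilon_2$ and, by symmetry, $\ell-\epsilon_1$. These classes and $K$ generate $\Pic(Z')$.

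In the other cases $P$ contains all line bundles of degree zero. Moreover, two numerical helices with the same multiset of pairs $(r,\deg)$ have the same Gram matrix, so they differ by an element of $\widehat W$. It is therefore enough to find a path in $\sH$, possibly of length zero, whose effect on this multiset is that of a line bundle of minimal positive degree.

For $\bP^2$, and for $\bP^1\times\bP^1$, the helices generated by $(0,\ell,2\ell)$ and by $((0,0),(1,0),(1,1),(2,1))$ give paths of length zero. For $d=1$ any helix does.

For $3\leq d\leq6$, consider a toric weak del Pezzo surface of degree $d$, with boundary divisors $D_1,\dots,D_n$ in cyclic order. The line bundles $D_1+\dots+D_i$, $0\leq i<n$, form a full exceptional collection \cite{HP}. They generate a numerical helix, since $\deg D_i=D_i^2+2\geq0$. Take the toric del Pezzo surface of degree $6$, its blow-up in two opposite fixed points, and its blow-up in three alternate fixed points. For $d=6,4,3$, this gives helices with one, two, and three line bundles in every degree, respectively. Blowing up one fixed point gives, for $d=5$, a helix with $2,2,1,1,1$ line bundles in degrees $0,\dots,4$. Moving a class of degree $0$ past the two classes of degree $1$ produces a class with $(r,\deg)=(1,2)$. The adjacent helix so obtained has multiplicities $1,2,2,1,1$, as required.

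For $d=2$, start from the collection $(\ell,T_{\bP^2},2\ell,\cO_{\epsilon_1},\dots,\cO_{\epsilon_7})$ given by the blow-up formula. Mutating and rotating gives
\[
(2\ell+K,\ \ell,\ T_{\bP^2},\ 2\ell-\epsilon_1,\dots,2\ell-\epsilon_7).
\]
Moving the first class past the second gives an exceptional basis with pairs $(r,\deg)$ equal to $(1,3)$, $(2,7)$, $(2,9)$, and seven times $(1,5)$. Its helix has eight classes of rank one in each odd degree, and one class of rank two for each slope in $\frac12+\bZ$. Moving a class of type $(1,3)$ past the class of type $(2,7)$ produces a class of type $(1,4)$ and an adjacent helix. Eight such steps give the required path.
\end{proof}

\section{Generalized geometric helices and tilts}\label{sec_helices}

We now reduce to helices of vector bundles, determine their structure, and construct a tilt at each of their objects.

\subsection{Reduction to McKay helices}
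Since a thread is a tilting object, the classes of its distinct indecomposable summands form a basis of $K(Z)$. By \eqref{eq_thread} and Serre duality, a thread $T$ also satisfies
\begin{equation}\label{eq_serre}
\Hom^1(T,T(p))=0\ \text{ for all }p\in\bZ,\qquad\Hom(T,T(p))=0\ \text{ for }p<0.
\end{equation}
Autoequivalences commute with the Serre functor, so they act on generalized geometric helices and preserve tilts. When the thread is a bundle, the next lemma is due to Chan \cite{Ch} and Tomonaga \cite[Theorem 0.3]{To}.

\begin{lemma}\label{lem_weak}
A surface $Z$ carrying a generalized geometric helix is weak del Pezzo.
\end{lemma}

\begin{proof}
The ranks of the summands of a thread generate $\bZ$, so some summand $E$ has rank invertible in $\Bbbk$. Then $\cO_Z$ is a summand of $\sRHom(E,E)$, and $H^k(\omega_Z^{-p})=0$ for $k>0$ and $p\geq0$. Hence $h^0(\omega_Z^{-p})=1+dp(p+1)/2$, and $d\geq0$.

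Suppose that $d=0$. For summands $E,F$ of the thread and $p\geq0$, both $\chi(E,F(p))$ and $\chi(F,E(p))$ are non-negative, so $\langle E,F\rangle=0$ by \eqref{eq_RR}. Thus $K_Z$ is numerically trivial, and it is torsion because $H^1(\cO_Z)=0$. Then $H^2(\omega_Z^{-p})\neq0$ for some $p\geq0$, a contradiction.

So $-K_Z$ is big, of volume $d>0$. Its Zariski decomposition $P+N$ satisfies $P^2=d=P^2+N^2$, and hence $N=0$.
\end{proof}

From now on $Z$ is weak del Pezzo, and $f:Z\to\oZ$ is the map to its anticanonical model. The fibres of $f$ are configurations in the sense of \S\ref{sec_config}. Let $\Sigma$ be the union of the sets $\Sigma_J$ over the fibres $J$ which are not points, and let $B$ be the group generated by the $\tau_S$ with $S\in\Sigma$.

A \emph{McKay bundle} is a vector bundle on $Z$ which lies in $\add\cP_J$ over the completed local ring of each point of $\oZ$. By the McKay correspondence \cite{AV,VdB1}, $f_*$ is an equivalence from McKay bundles to reflexive sheaves on $\oZ$, and $R^1f_*\mathcal{H}om(E,F)=0$ for McKay bundles $E,F$. For $S\in\Sigma$, the complex $\RHom(E,S)$ is concentrated in degree zero. A non-zero McKay bundle $E$ is a \emph{local generator} if $\Hom(E,S)\neq0$ for all $S\in\Sigma$, that is, if it locally contains every summand of every $\cP_J$. A \emph{McKay helix} is a generalized geometric helix of McKay bundles. Its threads are local generators, since they generate $D(Z)$.

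\begin{prop}\label{prop_reduction}
Every generalized geometric helix has the form $\beta\bH[k]$, where $\bH$ is a McKay helix, $\beta\in B$, and $k\in\bZ$.
\end{prop}

\begin{proof}
Let $T$ be a thread. Since $\omega_{\oZ}^{-1}$ is ample, \eqref{eq_thread} gives $R^if_*\sRHom(T,T)=0$ for $i\neq0$. Since $T$ generates, it is non-zero at every point. If the minimal complex of $T$ at a point $y$ has range $[a,b]$, then $\mathcal{E}xt^{b-a}(T,T)_y\neq0$. So $T$ is a shifted vector bundle on the complement of the $(-2)$-curves, which is connected. After a shift, $\amp_J^\circ(T)=\{0\}$ for all fibres $J$, and we apply Proposition \ref{prop_amplitude} over each singular point of $\oZ$.
\end{proof}

\subsection{Blocks}
Fix an integral curve $C\in|-K_Z|$; see \cite[\S2.2]{To}. It is disjoint from the $(-2)$-curves. If $E,F$ are bundles on $Z$ with semistable restrictions to $C$, then
\begin{equation}\label{eq_vanishing}
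\Hom(E,F)=0\ \text{ if }\mu(E)>\mu(F),\qquad\Ext^2(E,F)=0\ \text{ if }\mu(F)>\mu(E)-d.
\end{equation}
Indeed, a map vanishing to order exactly $p$ along $C$ induces a non-zero map $E|_C\to F(-p)|_C$. The second statement is Serre dual to the first.

For a stable bundle $V$ on $C$, we have $\RHom(V,V)=\Bbbk\oplus\Bbbk[-1]$. So its iterated self-extensions form a category equivalent to that of finite length $\Bbbk[[x]]$-modules, called the \emph{tube} of $V$. Distinct tubes of the same slope have no $\Hom$ or $\Ext$ between them.

\begin{lemma}\label{lem_restriction}
Let $\bH$ be a set of indecomposable bundles, stable under $E\mapsto E(\pm1)$, with $\Ext^1(E,F)=0$ for all $E,F\in\bH$. For $E,F\in\bH$, the following hold.
\begin{itemize}
\item[(i)] $E|_C$ is an indecomposable object of a tube.
\item[(ii)] $\Hom(E,F)\to\Hom(E|_C,F|_C)$ is surjective, and it is bijective if $\mu(F)<\mu(E)+d$.
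\item[(iii)] If $E|_C\simeq F|_C$, then $E\simeq F$.
\end{itemize}
\end{lemma}

\begin{proof}
The map in (ii) is surjective with kernel $\Hom(E,F(-1))$. In particular $\End(E|_C)$ is local, so $E|_C$ is indecomposable. If $C$ is smooth, which can be arranged in characteristic zero, (i) follows from Atiyah's classification \cite{At}. In general, an indecomposable rigid bundle on $Z$ is filtered by exceptional bundles of one slope, and these restrict to stable bundles on $C$ \cite[Appendix A and \S2.2]{To}. This gives (i). The rest of (ii) follows from \eqref{eq_vanishing}, and (iii) follows by lifting an isomorphism and its inverse.
\end{proof}

A \emph{block} of a McKay helix is a non-empty set consisting of all its objects whose restrictions lie in a given tube. The \emph{length} of an object is the length of its restriction in the tube. Distinct objects of a block have distinct lengths, by Lemma \ref{lem_restriction}(iii).

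\begin{prop}\label{prop_blocks}
A McKay helix $\bH$ has $n$ orbits, and each of its blocks has the form $\{E_1,\dots,E_m\}$ with $E_k$ of length $k$. Put $E_0=0$. The classes $e_k=[E_k]-[E_{k-1}]$, taken over all blocks, form a numerical helix $\nu(\bH)$.
\end{prop}

\begin{proof}
By \eqref{eq_serre}, a thread contains exactly one object of each orbit, so there are $n$ orbits. Any two objects of a block have non-zero maps in both directions, so \eqref{eq_serre} also shows that the summands of a thread form a union of blocks.

Order these blocks by slope. By \eqref{eq_vanishing} and Lemma \ref{lem_restriction}, the Gram matrix of the summands is block triangular. A block with lengths $l_1<\dots<l_m$ contributes the diagonal block $(\min(l_i,l_j))_{i,j}$, of determinant $l_1(l_2-l_1)\cdots(l_m-l_{m-1})$. The Euler form of a rational surface is unimodular, so $l_k=k$.

It follows that $\chi(e_k,e_l)=\delta_{kl}$ within a block, and that $e_k$ has the rank and slope of $E_1$. Let $e,e'$ come from different blocks, with $\mu(e)\leq\mu(e')<\mu(e)+d$. Then $\chi(e',e)=0$, again by \eqref{eq_vanishing} and Lemma \ref{lem_restriction}. So the $n$ classes with slope in $[0,d)$ have a unitriangular Gram matrix, and they form an exceptional basis.
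\end{proof}

We call $E_m$ the \emph{top} object of its block, and $E_1,\dots,E_{m-1}$ the \emph{inner} objects.

\subsection{McKay helices and NCCRs}
Let $R=\bigoplus_{p\geq0}H^0(Z,\omega_Z^{-p})$, with irrelevant ideal $\fm$. It is a normal Gorenstein domain of dimension three \cite[Theorem 0.6]{To}, and its canonical module is generated in degree $1$. The functor $E\mapsto M(E)=\bigoplus_pH^0(E(p))$ is an equivalence from McKay bundles to graded reflexive $R$-modules. Moreover,
\[
\End_R(M(E))=\bigoplus_p\Hom(E,E(p)),\qquad H^2_\fm(\End_R(M(E)))=\bigoplus_p\Ext^1(E,E(p)).
\]

\begin{prop}\label{prop_nccr}
Let $U$ be a non-zero McKay bundle, and let $\bH$ be the set of indecomposable summands of the $U(p)$. Then $M(U)$ is an NCCR module if and only if $\bH$ is a McKay helix.
\end{prop}

\begin{proof}
If $T$ is a thread of $\bH$, then $\bigoplus_{p\geq0}\Hom(T,T(p))$ is an NCCR by \cite[Theorem 0.6]{To}. It is Morita equivalent to $\End_R(M(U))$.

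Conversely, let $M(U)$ be an NCCR module. The vanishing of $H^2_\fm$ shows that Lemma \ref{lem_restriction} applies to $\bH$. Let $T$ be the sum of the objects of $\bH$ with slope in $[0,d)$. By \eqref{eq_vanishing}, $T$ satisfies \eqref{eq_thread}, and the NCCR $\Lambda=\End_R(M(T))$ is non-negatively graded. It remains to show that $T$ generates.

Over each completed local ring of $\oZ$, the algebra $\End(f_*T)$ has finite global dimension. For a reflexive module $N$, the module $\Hom(f_*T,N)$ has depth two and is therefore projective, so $N\in\add f_*T$. Thus $T$ is a local generator. As $\omega_{\oZ}^{-1}$ is ample, the objects $T(p)$, $p\in\bZ$, together generate $D(Z)$.

We finish with an argument of Minamoto--Mori \cite{MM}. Since $\Lambda\simeq\Hom_R(\Lambda,R)$ is Cohen--Macaulay, we have $\RHom_\Lambda(\Lambda_0,\Lambda)=\RHom_R(\Lambda_0,R)$. This is concentrated in cohomological degree $3$ and internal degree $-1$. So the dual of the finite minimal graded resolution $P_\bullet$ of $\Lambda_0$ is the minimal resolution of a module in degree $-1$, and all the $P_i$ are generated in degrees $\leq1$. On the other hand, $P_0=\Lambda$, and the other $P_i$ are generated in degrees $\geq1$. Sheafifying gives a finite resolution of $T$ by objects of $\add T(-1)$. Modules on the other side give a finite coresolution of $T$ by objects of $\add T(1)$. Hence the thick subcategory generated by $T$ contains all the $T(p)$.
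\end{proof}

\subsection{The two kinds of tilts}

\begin{prop}\label{prop_inner}
Let $E=E_k$ be an inner object of a McKay helix $\bH$. There is an object $S_E\in\Sigma$ of class $e_k-e_{k+1}$ such that, for $F\in\bH$, the complex $\RHom(F,S_E)$ is $\Bbbk$ if $F$ is in the orbit of $E$, and zero otherwise. The helices $\bH$ and $\tau_{S_E}^{-1}\bH$ are related by a tilt.
\end{prop}

\begin{proof}
By Lemma \ref{lem_restriction}(ii), the almost split sequence of the tube ending in $E_k|_C$ lifts to a complex
\[
S_E=[\,E_k\to E_{k-1}\oplus E_{k+1}\to E_k\,],
\]
which we place in degrees $-2,-1,0$. Its class is $e_k-e_{k+1}$. It is exact along $C$, so $S_E(1)\simeq S_E$, and its support lies in finitely many fibres of $f$.

To compute $\RHom(F,S_E)$, we may therefore assume that $\mu(E)\leq\mu(F)<\mu(E)+d$. By \eqref{eq_vanishing} and Lemma \ref{lem_restriction}, the result is obtained by applying $\Hom(F|_C,-)$ to the almost split sequence. This gives $\Bbbk$ if $F=E$, and zero otherwise. Since a thread is a local generator, $S_E$ corresponds to a simple module over one point of $\oZ$. It is not a skyscraper sheaf, as $\Hom(E_{k+1},S_E)=0$. Hence $S_E\in\Sigma$.

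The functor $\tau_{S_E}^{-1}$ fixes the objects outside the orbit of $E$, and it sends $E$ to $\operatorname{cone}(E\to S_E)[-1]$. This gives the required triangle $E\to E_{k-1}\oplus E_{k+1}\to\tau_{S_E}^{-1}E$.
\end{proof}

\begin{prop}\label{prop_top}
Let $E=E_m$ be a top object of a McKay helix $\bH$. There is a McKay helix $\bH'\neq\bH$ obtained from $\bH$ by a tilt at $E$, and $\nu(\bH')$ contains $\nu(\bH)\setminus\{e_m(p)\}_p$. On NCCR modules, this tilt is the mutation at $M(E)$.
\end{prop}

\begin{proof}
Put $\bV=\bH\setminus\{E(p)\}_p$, and let $U$ be the sum of representatives of the orbits of $\bV$. We claim that $U$ is a local generator. Otherwise $\RHom(U,S)=0$ for some $S\in\Sigma$. Since $E$ is a top object, $\chi(e,S)=0$ for all $e\in\nu(\bH)$ outside the orbit of $e_m$. Using an exceptional basis in $\nu(\bH)$ which starts with $e_m$, we see that $[S]$ is a multiple of $e_m$. This is impossible, as $[S]$ is non-zero of rank zero.

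The module $\Hom_R(M(U),M(E))$ is finitely generated, so $E$ has a minimal right $\add\bV$-approximation $V\to E$. By the claim, it is a split surjection over every completed local ring of $\oZ$. Its kernel $E'$ is therefore a McKay bundle. Since $\Ext^1(E,\bV)=0$, the map $E'\to V$ is a minimal left approximation. A decomposition of $E'$ would thus induce one of $E$, and so $E'$ is indecomposable.

The module $M(U\oplus E')$ is the mutation of $M(U\oplus E)$ at $M(E)$. Mutation preserves NCCR modules \cite[Theorem 6.10]{IW}. By Proposition \ref{prop_nccr}, $\bH'=\bV\cup\{E'(p)\}_p$ is a McKay helix. It differs from $\bH$, and $E'\notin\bV$, because $\Ext^1(E,E')\neq0$.

In each tube, the lengths of the objects of $\bV$ form an initial segment of the positive integers. By Proposition \ref{prop_blocks}, $E'$ is a top object of $\bH'$, and the statement about $\nu(\bH')$ follows.
\end{proof}

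We call these tilts \emph{top tilts}.

\section{Classification of generalized geometric helices}\label{sec_final}

We first show that a McKay helix is determined by the Weyl group orbit of its numerical helix. We then prove Theorem \ref{thm_main_intro} and Corollary \ref{cor_intro}, and end with the example of $\bF_2$.

\subsection{The affine Weyl group of the $(-2)$-curves}
Let $W$ be the product, over the singular points of $\oZ$, of the corresponding affine Weyl groups. It is a Coxeter group with simple reflections $s_S$, $S\in\Sigma$. It acts on $K(Z)$ by $s_S(x)=x-\chi(x,S)[S]$, which is the action of $\tau_S$. This action preserves $\chi$, $r$ and $\deg$, so $W$ acts on the graph $\sH$.

Call $x$ \emph{dominant} if $\chi(x,S)\geq0$ for all $S\in\Sigma$. If $x$ and $wx$ are both dominant, then $w$ is a product of reflections $s_S$ with $\chi(x,S)=0$; see \cite[\S5.13]{Hum}.

For a McKay helix $\bH$, put $\Sigma(\bH)=\{S_E\mid E\in\bH\text{ inner}\}$, and let $W(\bH)\subset W$ be generated by the $s_S$ with $S\in\Sigma(\bH)$. By Proposition \ref{prop_inner}, the reflection attached to $E_k$ exchanges $e_k(p)$ with $e_{k+1}(p)$ and fixes the other elements of $\nu(\bH)$. So $W(\bH)$ preserves $\nu(\bH)$, and it permutes the classes $e_1,\dots,e_m$ of each block transitively.

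\begin{lemma}\label{lem_injective}
Let $\bH,\bH'$ be McKay helices with $\nu(\bH')=w\,\nu(\bH)$ for some $w\in W$. Then $w\in W(\bH)$ and $\bH'=\bH$.
\end{lemma}

\begin{proof}
Let $x$ be the sum of the elements of $\nu(\bH)$ with slope in $[0,d)$. It is also the sum of the classes of the top objects with such a slope, and so it is dominant. We claim that
\[
\Sigma(\bH)=\{S\in\Sigma\mid\chi(x,S)=0\}.
\]
The inclusion $\subset$ follows from Proposition \ref{prop_inner}. Conversely, if $\chi(x,S)=0$, then $\chi(E,S)=0$ for all top objects $E$. Pairing with the summands of a thread shows that $[S]=\sum_E\chi(E,S)[S_E]$, where $E$ runs over the inner summands. The coefficients are non-negative, and $\chi(S,S')\leq0$ for distinct $S,S'\in\Sigma$. Since $\chi(S,S)=2$, the object $S$ is one of the $S_E$.

The class attached to $\bH'$ is $x'=wx$, and it is dominant too. Hence $w\in W(\bH)$ and $x'=x$, so that $\nu(\bH')=\nu(\bH)$ and $\Sigma(\bH')=\Sigma(\bH)$. Two elements $e,e'\in\nu(\bH)$ are consecutive in a block exactly when $e-e'=[S]$ for some $S\in\Sigma(\bH)$. So these data determine the ordered blocks, and the objects of $\bH$ and $\bH'$ have the same classes.

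Let $E\in\bH$ and $E'\in\bH'$ have the same class, and let $l=\chi(E,E)$ be their common length. By \eqref{eq_vanishing}, $\Hom(E,E')$ has dimension at least $l$ and injects into $\Hom(E|_C,E'|_C)$. So the two restrictions lie in the same tube, they are isomorphic, and the injection is bijective. Lift an isomorphism to a map $E\to E'$. Its determinant is a non-zero section of the trivial line bundle, and therefore $E\simeq E'$.
\end{proof}

\begin{prop}\label{prop_lifting}
Let $Z$ be a weak del Pezzo surface.
\begin{itemize}
\item[(i)] Every $W$-orbit in $\sH$ contains $\nu(\bH)$ for exactly one McKay helix $\bH$.
\item[(ii)] Any two McKay helices are related by a sequence of top tilts.
\item[(iii)] Every $S\in\Sigma$ belongs to $\Sigma(\bH)$ for some McKay helix $\bH$.
\end{itemize}
\end{prop}

\begin{proof}
There is a McKay helix $\bH_0$, by \cite[Theorem 0.4]{To} and Proposition \ref{prop_reduction}. Let $\sC$ be the set of McKay helices related to $\bH_0$ by top tilts. Let $W'\subset W$ be generated by the groups $W(\bH)$ with $\bH\in\sC$.

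We claim that $W'\nu(\sC)\subset\sH$ is closed under adjacency. It suffices to consider a neighbour $\bh$ of $\nu(\bH)$, with $\bH\in\sC$. Say that $\bh$ does not contain the class $e_k$ of a block $\{E_1,\dots,E_m\}$. Choose $w\in W(\bH)$ with $we_k=e_m$. Then $w\bh$ is a neighbour of $\nu(\bH)$ not containing $e_m$. Let $\bH'$ be the top tilt of $\bH$ at $E_m$. By Proposition \ref{prop_top} and Lemma \ref{lem_injective}, $\nu(\bH')$ is also such a neighbour. Lemma \ref{lem_neighbour} gives $w\bh=\nu(\bH')$, which proves the claim.

By Proposition \ref{prop_connected}, we get $W'\nu(\sC)=\sH$. With Lemma \ref{lem_injective}, this proves (i) and (ii).

For (iii), let $w\in W$, and write $w\,\nu(\bH_0)=w'\nu(\bH)$ with $w'\in W'$ and $\bH\in\sC$. Lemma \ref{lem_injective} gives $w'^{-1}w\in W(\bH_0)\subset W'$. Hence $W'=W$. A Coxeter group is not generated by a proper subset of its simple reflections, and (iii) follows.
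\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm_main}
Let $\bH_1,\bH_2$ be generalized geometric helices on a smooth projective surface $Z$ over an algebraically closed field. There is a unique $k\in\bZ$ such that $\bH_1[k]$ and $\bH_2$ are related by a sequence of tilts.
\end{theorem}

\begin{proof}
By Lemma \ref{lem_weak}, $Z$ is weak del Pezzo. Consider the equivalence classes of generalized geometric helices under tilts. The group $B$ permutes them. By Proposition \ref{prop_lifting}(ii), all McKay helices lie in one class.

Let $S\in\Sigma$. By Propositions \ref{prop_lifting}(iii) and \ref{prop_inner}, some McKay helix $\bH$ is related to $\tau_S^{-1}\bH$ by a tilt. So $\tau_S$ fixes the class of the McKay helices, and hence so does $B$. By Proposition \ref{prop_reduction}, every generalized geometric helix has a shift in this class. This proves the existence of $k$.

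At the generic point of $Z$, all objects of a helix are concentrated in one common degree, by Proposition \ref{prop_reduction}. A tilt keeps $n-1>0$ orbits and so preserves this degree. This proves uniqueness.
\end{proof}

The proof also gives a parametrization of helices.

\begin{theorem}\label{thm_classification}
For a weak del Pezzo surface $Z$, the following sets are in natural bijection:
\begin{itemize}
\item[(i)] generalized geometric helices on $Z$, modulo shifts and the group $B$;
\item[(ii)] McKay helices on $Z$;
\item[(iii)] graded NCCR modules over $R$, up to multiplicities and degree shifts of summands;
\item[(iv)] $W$-orbits of geometric helices of bundles on the del Pezzo surface $Z'$, up to rotation and orthogonal reordering.
\end{itemize}
\end{theorem}

\begin{proof}
The map from (ii) to (i) is surjective by Proposition \ref{prop_reduction}. Elements of $B$ do not change restrictions to $C$, and they act on $K(Z)$ through $W$. So the map is injective by Lemma \ref{lem_injective}. The other bijections are Propositions \ref{prop_nccr} and \ref{prop_lifting}(i).
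\end{proof}

\begin{remark}\label{rem_compare}
An object of length $l$ in a McKay helix has $l$-dimensional endomorphism algebra. Hence a McKay helix is the set of terms of a geometric helix exactly when all its blocks are singletons. In that case the sequence must be ordered by slope, since Lemma \ref{lem_restriction}(ii) gives $\Hom(E,F)\neq0$ for $\mu(E)<\mu(F)$, and distinct terms of equal slope are orthogonal. By Proposition \ref{prop_reduction}, any geometric helix is thus determined by its set of terms, up to rotation and orthogonal reordering.

If $Z$ is del Pezzo, then $\Sigma$ is empty, and there are no inner objects by Proposition \ref{prop_inner}. So every generalized geometric helix comes from a geometric helix. By Lemma \ref{lem_neighbour}, its tilts are those of \cite{BS}. In this case Theorem \ref{thm_main} is Theorem \ref{thm_known} without the tensor products.
\end{remark}

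\subsection{Mutations of NCCR modules}
Let $\Bbbk=\bC$. To pass from $R$ to its completion $\widehat R$, we must grade NCCR modules. Rigid modules can be graded by \cite[Proposition 6.1]{KMV}. NCCR modules need not be rigid when the singularity is not isolated, but the same method applies.

\begin{lemma}\label{lem_gradable}
Let $M$ be a reflexive $\widehat R$-module such that $\End(M)$ is Cohen--Macaulay. Then $M$ is the completion of a graded reflexive $R$-module.
\end{lemma}

\begin{proof}
The Euler derivation $\partial$ defines a first order deformation of $M$, with class $\kappa\in\Ext^1(M,M)$. This class vanishes exactly when there is an additive map $\nabla:M\to M$ with $\nabla(am)=\partial(a)m+a\nabla(m)$.

We first show that $\kappa$ vanishes at every non-maximal prime. At a regular prime, $M$ is free. A singular one is the generic point of the line over a point $q\in\oZ$ of type $\bC^2/G$. Let $s\in R_1$ be the equation of $C$, which does not vanish at $q$. The completed local ring at this prime is $\bC((s))[[x,y]]^G$, with $\partial=s\,\partial/\partial s$. Its reflexive modules have the form $(\bC((s))[[x,y]]\otimes\rho)^G$ for complex representations $\rho$ of $G$, and they carry an obvious $\nabla$.

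Thus $\kappa\in H^0_\fm(\Ext^1(M,M))$. A presentation $0\to\Omega\to F\to M\to0$ with $F$ free gives an exact sequence
\[
0\to\End(M)\to\Hom(F,M)\to\Hom(\Omega,M)\to\Ext^1(M,M)\to0,
\]
whose two middle terms have depth at least two. Hence $H^0_\fm(\Ext^1(M,M))$ embeds in $H^2_\fm(\End(M))=0$, and $\nabla$ exists.

The map $\nabla$ acts on the finite-dimensional spaces $M/\fm^kM$. As in \cite{KMV}, the direct sum of its generalized eigenspaces is a finitely generated $\bC$-graded $R$-module with completion $M$. Grouping the eigenvalues modulo $\bZ$ gives a $\bZ$-grading. Reflexivity of a graded module can be checked after completion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_intro}]
Let $Z$ be the minimal resolution of $\oZ$. For graded modules, the NCCR property and indecomposability can be checked after completion. Two indecomposable graded modules have isomorphic completions exactly when they differ by a degree shift. By Lemma \ref{lem_gradable} and Proposition \ref{prop_nccr}, basic NCCR modules over $\widehat R$ therefore correspond to McKay helices. These are connected by top tilts, by Proposition \ref{prop_lifting}(ii). By Proposition \ref{prop_top}, each top tilt completes to a mutation at an indecomposable summand.
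\end{proof}

\subsection{The Hirzebruch surface $\bF_2$}
Finally, we show that generalized helices cannot be avoided, even if one only wants to connect ordinary geometric helices.

\begin{prop}\label{prop_F2}
There are two geometric helices of bundles on $\bF_2$ which cannot be joined by a chain of geometric helices in which each step is a rotation, an orthogonal reordering, an autoequivalence, or the replacement of one orbit.
\end{prop}

\begin{proof}
Here $n=4$, $d=8$ and $Z'=\bP^1\times\bP^1$. The line bundles $(0,0),(1,0),(1,1),(2,1)$ generate a numerical helix with one class of rank one in each even degree. For a second one, start from the line bundles $(0,0),(1,-1),(1,0),(2,1)$. Mutate $(2,1)$ to the left through $(1,0)$, rotate, and mutate $(2,2)$ to the left through $(1,0)$. The resulting pairs $(r,\deg)$ are $(1,0),(3,2),(5,4),(1,2)$, so this basis also generates a numerical helix. In both helices all slopes are distinct. The McKay helices on $\bF_2$ given by Proposition \ref{prop_lifting}(i) therefore have singleton blocks, and they are geometric helices by Remark \ref{rem_compare}.

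Call a geometric helix \emph{square} if its terms have rank $\pm1$ and consecutive slopes differ by $2$. The first helix is square and the second is not. By \eqref{eq_RR}, the Euler form determines the ranks up to a common sign, as well as the differences of slopes. So autoequivalences preserve square helices, as do rotations and reorderings.

It remains to consider a geometric helix $\bH'$ obtained from a square one by replacing an orbit. After a common shift, Proposition \ref{prop_reduction} shows that the classes of each form a numerical helix. If these are equal, $\bH'$ is square. Otherwise they are adjacent. Moving a class of rank one and degree $t$ past the next class gives a class of rank one and degree $t+4$, and an adjacent numerical helix. By Lemma \ref{lem_neighbour}, all neighbours arise in this way. So $\bH'$ has two distinct terms of rank one and equal degree, and so does the McKay helix in its $B$-orbit. But two line bundles of equal degree on $\bF_2$ differ by a multiple of the $(-2)$-curve, and so have isomorphic restrictions to $C$. This contradicts Lemma \ref{lem_restriction}(iii).
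\end{proof}

\end{document}
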